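# Spin Flip of the Saturated Pomeron in Diffractive High-Energy Reactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The helicity-flip coupling of the pomeron to the proton is studied with the Balitsky–Kovchegov equation, keeping its full dependence on impact parameter. We prove that the flip amplitude approaches $d_\infty\sqrt{-t}$ times the non-flip one, with a constant $d_\infty$ independent of the projectile size. For a dilute proton $d_\infty$ is found in closed form, and it differs in general from the value given by linear evolution.

Polarized protons at RHIC and at the future Electron-Ion Collider give access to the spin structure of diffraction. A basic question is what happens at high energy to the ratio of the proton helicity-flip amplitude $T_{+-}$ to the non-flip amplitude $T_{++}$. We answer it here for the pomeron of leading-logarithmic QCD, including gluon saturation.

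In the meson-cloud model, Goloskokov [1] found that the two Born amplitudes have the same energy dependence, and that polarization is correlated with the differential cross section. General principles allow the ratio to grow like $\ln s$ [2], and a growth was advocated in [3].

The closest result is that of Hatta and Zhou [4], who showed that the helicity-flip gluon distribution $E_g$ obeys the BFKL equation (see also [5]). To include saturation they took a target of large area and imposed one fixed Gaussian profile on all amplitudes. They concluded, with numerical support, that $E_g/H_g$ freezes at a value that depends on the initial condition.

The evolution, however, does not preserve the profile: a black disc forms and expands [6]. This matters because the forward flip amplitude is a first moment in impact parameter. Below, no profile is imposed during the evolution. The travelling-wave form of the unpolarized amplitude is known [7,8], but it does not determine the spin flip, which is a correction of relative order $1/R$, with $R$ the radius of the disc.

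Consider a colour dipole $D=(x,y)$, of size $r=|x-y|$ and centre $\mathbf b=(x+y)/2$, scattering on a transversely polarized proton. Its $C$-even amplitude is $N+F$, where $F$ is linear in the unit vector $\mathbf n=\mathbf S\times\hat z$. Put $\tau=(\alpha_sN_c/\pi)\ln(s/s_0)$ and $S=1-N$. The Balitsky–Kovchegov equation [9] and its term linear in the spin are

$$
\begin{aligned}
\partial_\tau N(x,y)&=\int d\mu\,[N(x,z)+N(z,y)-N(x,y)-N(x,z)N(z,y)],\\
\partial_\tau F(x,y)&=\int d\mu\,[F(x,z)S(z,y)+S(x,z)F(z,y)-F(x,y)],
\end{aligned}\tag{1}
$$

with $d\mu=d^2z\,(x-y)^2/[2\pi(x-z)^2(z-y)^2]$. The linear kernel $\mathcal K$ multiplies $r^{2\gamma}$ by $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. The saturation exponent and velocity are defined by

$$
v=\chi'(\gamma_c)=\chi(\gamma_c)/\gamma_c,\qquad \gamma_c\simeq0.6275,\quad v\simeq4.88. \tag{2}
$$

At $\tau=0$ write $N=1-e^{-u}$ and $F=fe^{-u}$. Here $u$ is a scalar under rotations and reflections, and $f$ is the projection of a vector on $\mathbf n$. With lengths in units of the proton radius, we assume

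$$
0<u\le Cq^\beta,\qquad |Lu|+|Lf|\le C_Lu,\qquad q=\frac{(x-y)^2}{(1+x^2)(1+y^2)}. \tag{3}
$$

Here $\gamma_c<\beta<1$, and $L$ is any product of Möbius generators, including $L=1$. These are smooth profiles with power tails; $u\propto q$, with the two-gluon tail $r^2/b^4$, is an example. The opacity need not be small. The positive constants $C,c$ may change from line to line.

A bar denotes the average over dipole orientation. With $\bar F=N_1\,\mathbf n\cdot\mathbf b/b$ and $\Delta=\sqrt{-t}$, the helicity amplitudes are, up to normalization and a conventional phase,

$$
T_{++}=is\int b\,db\,J_0(b\Delta)\bar N,\qquad T_{+-}=is\int b\,db\,J_1(b\Delta)N_1. \tag{4}
$$

For any function $g$ of the dipole put $\sigma_g(r)=\int d^2b\,\bar g$ and $M_g(r)=\int d^2b\,(\mathbf n\cdot\mathbf b)\bar g$. Then

$$
d(\tau,r)\equiv\lim_{\Delta\to0}\frac{T_{+-}}{\Delta\,T_{++}}=\frac{M_F}{\sigma_N}. \tag{5}
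$$

The product $md$, with $m$ the proton mass, is the dipole analogue of the parameter $r_5$ of [2]. The leading-twist version of $d$ is the displacement $E_g/(2mH_g)$ of [10].

We shall prove three results. First, the spin flip is bounded at all energies:

$$
|d(\tau,r)|\le C(1+r). \tag{6}
$$

Second, it has a limit. Put $a_\tau=(1+\tau)^{-3/(4\gamma_c)}e^{v\tau/2}$. There are constants $A>0$ and $d_\infty$, independent of $r$, and a universal function $\Phi$ such that, with $R^2=Ar\,a_\tau$ and $\tau\to\infty$,

$$
\bar N(b=\xi R)\to\Phi(\xi),\qquad R\,N_1(b=\xi R)\to-d_\infty\Phi'(\xi), \tag{7}
$$

$$
\sup_{\Delta}\frac{|T_{+-}/\Delta-d_\infty T_{++}|}{|T_{++}(\Delta=0)|}\to0. \tag{8}
$$

Third, if $u,f$ are replaced by $\varepsilon u,\varepsilon f$, then

$$
\lim_{\varepsilon\to0}d_\infty=d_{\gamma_c},\qquad
d_\gamma\equiv\frac{\int_0^\infty dr\,r^{2\gamma-3}M_f(r)}{\int_0^\infty dr\,r^{2\gamma-3}\sigma_u(r)}. \tag{9}
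$$

The derivation uses Mueller's cascade [11], in which $(x,y)$ splits into $(x,z)$ and $(z,y)$ at the rate $d\mu$. Let $D_i$ be the dipoles present at time $\tau$, let $U[g]=\sum_ig(D_i)$, and let $\mathbb E$ be the average over cascades. The linear evolution is $P_\tau g=\mathbb E\,U[g]$, and (1) is solved by

$$
N=\mathbb E\big[1-e^{-U[u]}\big],\qquad F=\mathbb E\big[U[f]\,e^{-U[u]}\big]. \tag{10}
$$

The cascade is Möbius covariant, so a generator acting on the projectile can be moved onto $u$ and $f$. Since $U^je^{-U}\le j!\,(1-e^{-U})$ for $j\ge1$, assumption (3) gives

$$
|LN|+|LF|\le C_LN, \tag{11}
$$

with constants independent of $\tau$ and $\varepsilon$.

Now invert the plane, $z\to z/|z|^2$. This leaves $d\mu$ and $q$ unchanged. Let $w$ and $\rho$ be the centre and size of the inverted dipole, so that $q\le\min(1,\rho^2)$. Call a dipole *central* if $w=0$.

A rotation by $\pi$ maps a central dipole to itself and reverses the sign of $F$. Hence $F$ vanishes on central dipoles. Translations of the inverted plane are Möbius maps, so (11) implies

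$$
|F|\le C\min(1,|w|)\,N. \tag{12}
$$

For $b\ge r$ one has $|w|\le2/b$. Thus $b|F|\le C(1+r)N$ everywhere, which proves (6).

To obtain the limit we need some properties of the cascade in the inverted plane. Start from $\rho=1$ and put $W_\gamma=\sum_i\rho_i^{2\gamma}$. For $B>0$, $1<p\le2$ and $0<p\gamma<1$,

$$
\mathbb E\min(BW_\gamma,B^2W_\gamma^2)\le C(1+\tau)B^pe^{\tau\max\{p\chi(\gamma),\,\chi(p\gamma)\}}. \tag{13}
$$

Indeed, for a general initial size, $\mathbb E[BW_\gamma-1+e^{-BW_\gamma}]$ is the difference between the linear solution $\Lambda=B\rho^{2\gamma}e^{\chi(\gamma)\tau}$ and a solution $\tilde N$ of (1). This difference obeys the linear equation with source $\int d\mu\,\tilde N\tilde N$. Since $\tilde N\le\min(1,\Lambda)\le\Lambda^{p/2}$, the source is at most $C\Lambda^p$; the $z$ integral converges because $0<p\gamma<1$. The initial difference is at most $\Lambda^p$. Propagating both with $P_\tau\rho^{2p\gamma}=e^{\chi(p\gamma)\tau}\rho^{2p\gamma}$ gives (13), as $y-1+e^{-y}$ is comparable with $\min(y,y^2)$. In particular, $W_\gamma$ has finite moments of all orders below $\min(2,1/\gamma)$.

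We also use a theorem of Madaule [12, Theorem 1.1 and Proposition 2.1]. Take a non-lattice, supercritical branching random walk with first-generation positions $V_i$, possibly infinitely many. Assume that

- $\mathbb E\sum e^{-V_i}=1$, $\mathbb E\sum V_ie^{-V_i}=0$ and $\mathbb E\sum V_i^2e^{-V_i}<\infty$;
- $X=\sum e^{-V_i}$ and $\tilde X=\sum(V_i)_+e^{-V_i}$ have finite $\mathbb E\,X\ln_+^2X$ and $\mathbb E\,\tilde X\ln_+\tilde X$.

Then, on survival, the positions in generation $j$, minus $\frac32\ln j$, converge in law to a Poisson process of independent, identically distributed clusters. Its intensity is $Ze^VdV$, with a random $Z>0$. Moreover, for fixed $B>1$ and all $j>1$, $y\ge1$, the probability that $j^{3B/2}\sum e^{-BV}\ge e^{By}$ is at most $C(1+y)e^{-y}$.

Observed at multiples of a step $h$, the numbers $V_i=\gamma_c(v\tau-\ln\rho_i^2)$ form such a walk, and it never dies out. The first set of conditions follows from (2), and the second from (13). For $\beta'\in(\gamma_c,1)$ and $1\le k<2\gamma_c$, the tail estimate gives

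$$
\mathbb E\,W_{\beta'}^{\,k/2\beta'}\le Ca_\tau^k. \tag{14}
$$

For continuous $g$ with $0\le g\le\min(1,C\rho^{2\beta})$, the convergence gives

$$
\mathbb E\Big[1-\prod_i\big(1-g(\lambda\rho_i/a_\tau)\big)\Big]\to\Psi\big(\lambda I[g]^{1/2\gamma_c}\big),\qquad
\Psi(\lambda)=1-\mathbb E\,e^{-Z\lambda^{2\gamma_c}}. \tag{15}
$$

Here $I[g]$ is the integral of $1-\prod(1-g)$ over the cluster intensity. Very small and very large sizes are controlled by (14) with $\beta'<\beta$. The function $\Psi$ is smooth for $\lambda>0$ and rises from 0 to 1 with $\Psi'>0$.

The positions of the dipoles can be bounded as well. The descendants of a dipole after one step form a chain joining its ends. Their centres therefore move by at most twice the length of this chain. In units of the parent size that length is $W_{1/2}$, which has a finite moment of order $2\beta$.

Bound the largest displacement in a step by the $\ell^{2\beta}$ norm of all displacements. Jensen's inequality and (14) show that its mean is at most $Ca_{\tau'}$ for the step starting at $\tau'$. Summing over steps, we find for a central initial dipole of size $\rho$

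$$
\mathbb E\max_i|w_i|\le C\rho\,a_\tau. \tag{16}
$$

From (10), (14) and $\min(1,y)\le y^{k/2\beta}$ we also obtain, for any dipole,

$$
N\le C(\rho\,a_\tau)^k,\qquad 1<k<2\gamma_c. \tag{17}
$$

This holds between the multiples of $h$ too, since $N\le C\rho^{2\beta}$ for $\tau\le h$.

The key step is to reduce the spin flip to a problem involving sizes only. Let $\partial$ generate translations of the inverted plane along $\mathbf n$, let $\mathcal D$ generate its dilatations, and put $G=\partial F$. Run the cascade to time $\tau-Y$, and use the solution at time $Y$ as the target. With

$$
Q[g]=\sum_ig(D_i)\prod_{j\ne i}S_Y(D_j),
$$

we have $S_\tau=\mathbb E\prod_iS_Y(D_i)$, $F_\tau=\mathbb E\,Q[F_Y]$ and $\mathcal DN_\tau=\mathbb E\,Q[\mathcal DN_Y]$. Differentiating $F_\tau$ gives

$$
G_\tau=\mathbb E\,Q[G_Y]-\mathbb E\sum_{i\ne j}F_Y(D_i)\,\partial N_Y(D_j)\prod_{l\ne i,j}S_Y(D_l). \tag{18}
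$$

By (11), each sum is bounded by a constant times the probability that exactly one, or exactly two, of a set of independent events with probabilities $N_Y(D_i)$ occur. By (12), the double sum is in fact $O(\max|w_i|)$.

Now move all centres linearly to zero. The derivatives of $\prod S_Y$, $Q[G_Y]$ and $Q[\mathcal DN_Y]$ along this path are sums of the same two types, with one additional factor $w_i$. They too are $O(\max|w_i|)$.

On central dipoles $N_Y$ depends only on $\rho$. Averaging over the orientation of the projectile then replaces $G_Y$ by $\bar G_Y$. For a central projectile of size $\lambda/a_\tau$, (16) therefore gives

$$
\begin{aligned}
N_\tau&=\mathbb E\Big[1-\prod_iS_Y(\rho_i)\Big]+O(e),\\
\bar G_\tau&=\mathbb E\,Q[\bar G_Y]+O(e),\\
\mathcal DN_\tau&=\mathbb E\,Q[\mathcal DN_Y]+O(e),
\end{aligned}\qquad e=\lambda\,\frac{a_{\tau-Y}}{a_\tau}. \tag{19}
$$

All functions on the right are now evaluated on central dipoles. The error constants do not depend on $\tau$, $Y$ or $\varepsilon$, and $e$ tends to $\lambda\exp(-vY/2)$ as $\tau\to\infty$.

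Fix $Y$, and take $Y$ and $\tau$ to be multiples of $h$. The function $S_Y$ is bounded away from zero. To see this, rotate the Riemann sphere, which preserves $q$, so that the dipole becomes central with $\rho\le2$. Then $S_Y\ge\exp(-P_Yu)\ge\exp(-Ce^{\chi(\beta)Y})$.

We may thus apply (15) to $g=N_Y+\alpha\bar G_Y$ for small $|\alpha|$. The second $\alpha$ derivative of its left side is bounded, so the first derivative converges too. The main terms in the first two lines of (19) tend to $\Psi(A_Y\lambda)$ and $\kappa_Y\lambda\partial_\lambda\Psi(A_Y\lambda)$, where

$$
A_Y^{2\gamma_c}=e^{-\gamma_cvY}I[N_Y],\qquad 2\gamma_c\kappa_Y=\partial_\alpha\ln I[N_Y+\alpha\bar G_Y]\big|_{\alpha=0}.
$$

Since $Y$ is arbitrary, $N_\tau$ and $\bar G_\tau$ have limits.

By (17), the limit of $N_\tau$ is below 1 for small $\lambda$. It is also positive. Indeed, by (15) and (16), with probability bounded below some dipole lies in a fixed compact set, on which $u\ge c$. It follows that $A_Y\to A\in(0,\infty)$ and $\kappa_Y\to\kappa$, and

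$$
N_\tau\to\Psi(A\lambda),\qquad \mathcal DN_\tau\to\lambda\partial_\lambda\Psi(A\lambda),\qquad \bar G_\tau\to\kappa\,\lambda\partial_\lambda\Psi(A\lambda). \tag{20}
$$

The middle limit, and local uniformity in $\lambda$, follow from (11). A continuous function that converges along the multiples of every $h>0$ converges as $\tau\to\infty$ [13]. So (20) holds for real $\tau$, and we may use $h=1$.

Return to the original plane, with $r$ fixed and $b=\xi R$. Up to relative corrections $O(r^2/b^2)$, we have $w=\mathbf b/b^2$ and $\rho=r/b^2$, and the orientation is simply reflected. Hence $A\lambda\to\xi^{-2}$.

Expand $F$ around the central dipole. The remainder is $O(|w|^2N)$ by (11). Rotations and reflections force the orientation average of the gradient to be $\bar G\,\mathbf n$. Therefore

$$
bN_1\to\kappa\,\lambda\partial_\lambda\Psi(A\lambda)=-\frac\kappa2\,\xi\,\Phi'(\xi),\qquad \Phi(\xi)=\Psi(\xi^{-2}).
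$$

This is (7), with $d_\infty=\kappa/2$.

By (12) and (17), $\bar N$ and $b|N_1|$ are bounded by a constant times $\min(1,\xi^{-2k})$, which is integrable over $d^2\xi$. Both therefore converge in $L^1(d^2\xi)$. The functions $J_0(y)$ and $J_1(y)/y$ are bounded, so the limits can be inserted in (4) uniformly in $\Delta$. An integration by parts with $(yJ_1)'=yJ_0$ gives (8).

We now calculate $d_\infty$ for a dilute proton. That small initial data enter a front through a moment at the critical exponent is known for the Fisher–KPP equation [14]. Here the relevant moment, in the original plane, is

$$
\langle g\rangle_\gamma=\int d^2x\,d^2y\,|x-y|^{2\gamma-4}g=2\pi\int dr\,r^{2\gamma-3}\sigma_g(r). \tag{21}
$$

If $|g|\le Cq^\beta$, then $\sigma_g$ is $O(r^{2\beta})$ at small $r$ and $O(r^{2-2\beta})$ at large $r$. So (21) converges for $1-\beta<\operatorname{Re}\gamma<\beta$. Since $\sigma_g$ obeys the forward BFKL equation and $\chi(1-\gamma)=\chi(\gamma)$, we have $\langle P_Yg\rangle_\gamma=e^{\chi(\gamma)Y}\langle g\rangle_\gamma$.

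In the original plane $\partial$ is the vector field $\mathbf n z^2-2z(\mathbf n\cdot z)$. It moves $\mathbf b$ with divergence $-4\,\mathbf n\cdot\mathbf b$, changes $\ln r$ by $-2\,\mathbf n\cdot\mathbf b$, and rotates the dipole. Integration by parts gives

$$
\sigma_{\partial f}=(4-2r\partial_r)M_f.
$$

The bound $|M_f|\le C(1+r)\sigma_u$ excludes the homogeneous solution $r^2$ at large $r$. Thus $M_f$ obeys the same estimates as $\sigma_u$, and the integrals in (9) converge. Taking moments, we find

$$
\langle\partial f\rangle_\gamma=4\gamma\,d_\gamma\langle u\rangle_\gamma,\qquad \langle\mathcal Du\rangle_\gamma=2\gamma\langle u\rangle_\gamma. \tag{22}
$$

Consequently $g_*=\partial f-2d_{\gamma_c}\mathcal Du$ satisfies $\langle g_*\rangle_{\gamma_c}=0$.

We need the linear evolution of a function $g$ which, together with its $w$ gradient, is $O(q^\beta)$. Let $\phi_g(\ell,Y)$ be $\overline{P_Yg}$ on the central dipole with $\rho^2=e^\ell$. Uniformly for $\gamma$ near $\gamma_c$, with $\ell=-\chi'(\gamma)Y$ and $Y\to\infty$,

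$$
\phi_g=\frac{e^{\gamma\ell+\chi(\gamma)Y}}{\sqrt{2\pi\chi''(\gamma)Y}}\left[\frac{\langle g\rangle_\gamma}{\nu(\gamma)}+o(1)\right],\qquad
\nu(\gamma)=\pi\int\frac{d^2\zeta}{|\zeta^2-1/4|^{2\gamma}}, \tag{23}
$$

where $\zeta$ is complex.

To derive (23), note that $P_Yg$ and its $w$ gradient are $O(e^{\chi(\gamma')Y}\rho^{2\gamma'})$ for every $\gamma'\in(0,\beta]$. Fix a small $\theta>0$. Moving the centre to zero then changes $P_Yg$ by at most

$$
C|w|^\theta e^{\chi(\gamma')Y}\rho^{2\gamma'}. \tag{24}
$$

Write the centre of the inverted dipole as $\zeta$ times its complex separation. Apart from the orientation average, the measure in (21) at a complex exponent $\gamma_1$ becomes $\pi\,d\ell\,e^{-\gamma_1\ell}d^2\zeta\,|\zeta^2-1/4|^{-2\gamma_1}$. Take $\operatorname{Re}\gamma_1=\gamma$. Use (24) with $\gamma'=\gamma-\theta/4$ for $\ell<0$ and with $\gamma'=\gamma-3\theta/4$ for $\ell>0$. Since $\chi$ increases above $1/2$, the transform $\tilde\phi_g=\int d\ell\,e^{-\gamma_1\ell}\phi_g$ satisfies

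$$
\nu(\gamma_1)\,\tilde\phi_g(\gamma_1,Y)=e^{\chi(\gamma_1)Y}\langle g\rangle_{\gamma_1}+O\big(e^{[\chi(\gamma)-c]Y}\big). \tag{25}
$$

Next write $P_Y=P_{Y/2}P_{Y/2}$, and move the intermediate dipoles to $w=0$. The triangle inequality gives

$$
\mathcal K\big(|w|^\theta\rho^{2\gamma}\big)\le\chi(\gamma)|w|^\theta\rho^{2\gamma}+C\rho^{2\gamma+\theta}.
$$

At time $Y/2$, therefore, $\mathbb E\sum|w_i|^\theta\rho_i^{2\gamma}\le CYe^{\chi(\gamma+\theta/2)Y/2}\rho^{2\gamma+\theta}$. By (24), the error relative to $e^{\gamma\ell+\chi(\gamma)Y}$ is at most $CY\exp[-\theta\chi'Y/4+O(\theta^2)Y]$, which is exponentially small. What remains is

$$
\int_{\gamma-i\infty}^{\gamma+i\infty}\frac{d\gamma_1}{2\pi i}\,e^{\gamma_1\ell+\chi(\gamma_1)Y/2}\,\tilde\phi_g(\gamma_1,Y/2).
$$

On the contour, $\operatorname{Re}\chi$ decreases strictly with $|\operatorname{Im}\gamma_1|$ and behaves as $-2\ln|\operatorname{Im}\gamma_1|$. The bounds on $P_Yg$ also give $|\tilde\phi_g|\le C_\delta e^{[\chi(\gamma)+\delta]Y/2}$ for every $\delta>0$. Hence only a neighbourhood of the real axis contributes. There $\nu\ne0$, and (25) with the Gaussian saddle gives (23).

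Now take the initial data $\varepsilon u,\varepsilon f$, and let $Y$ be the integer part of $\ln(1/\varepsilon)$. On central dipoles define

$$
H=\bar G-2d_{\gamma_c}\mathcal DN,\qquad \omega=\ell+vY.
$$

We claim that for every $\eta>0$ there is a small $c>0$ such that, for small $\varepsilon$,

$$
|H_Y|\le\eta N_Y+C\varepsilon^{1+c}e^{\gamma_c\omega-c|\omega|}. \tag{26}
$$

Suppose first that $|\omega|\le\delta Y$. The saddle in (23) is then within $O(\delta)$ of $\gamma_c$. Since $\langle g_*\rangle_{\gamma_c}=0$, we have $|\phi_{g_*}|\le\eta\phi_u$ for small $\delta$ and large $Y$.

By (10), both $H_Y-\varepsilon\phi_{g_*}$ and $N_Y-\varepsilon\phi_u$ are bounded by $C\,\mathbb E\min(U,U^2)$, with $U=U[\varepsilon u]$. By (13), this is at most

$$
C(1+Y)\,(\varepsilon e^{\gamma_c\omega})^p\,e^{[\chi(p\gamma_c)-p\chi(\gamma_c)]Y}.
$$

The last bracket is $O((p-1)^2)$ by (2), whereas $(\varepsilon e^{\gamma_c\omega})^{p-1}\le Ce^{-(p-1)(1-\gamma_c\delta)Y}$. Taking $p$ close to 1 gives (26).

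For $|\omega|>\delta Y$, use

$$
|H_Y|\le CN_Y\le C\varepsilon\,e^{\gamma\omega+[\chi(\gamma)-\gamma v]Y},\qquad \gamma=\gamma_c-\delta_1\operatorname{sign}\omega.
$$

Here $\chi(\gamma)-\gamma v=O(\delta_1^2)$, so a sufficiently small $\delta_1$ again gives (26).

It remains to insert (26) in (19). Concavity gives $N_Y[\varepsilon u]\ge\varepsilon N_Y[u]$ at every $Y$, and also $I[\varepsilon g]\ge\varepsilon I[g]$. As $I$ is monotone, $A(\varepsilon)\ge\varepsilon^{1/2\gamma_c}A(1)$.

Choose $\lambda=1/A(\varepsilon)\le C\varepsilon^{-1/2\gamma_c}$. By (20), $H_\tau\to2(d_\infty-d_{\gamma_c})\Psi'(1)$. The limiting error in (19) is $O(\varepsilon^{v/2-1/2\gamma_c})$, which vanishes with $\varepsilon$.

For the main term put $\beta'=\gamma_c+c/2$, so that $e^{\gamma_c\omega-c|\omega|}\le e^{\beta'\omega}$. Then

$$
|Q[H_Y]|\le\min\Big(C,\ \eta+C\varepsilon^{1+c}\sum_ie^{\beta'\omega_i}\Big).
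$$

As $\tau\to\infty$, the sum equals $\lambda^{2\beta'}$ times a variable that is tight by (14), uniformly in $\varepsilon$. Its prefactor obeys

$$
\varepsilon^{1+c}\lambda^{2\beta'}\le C\varepsilon^{\,c(1-1/2\gamma_c)}\to0.
$$

Thus $\limsup_{\varepsilon\to0}2|d_\infty-d_{\gamma_c}|\,\Psi'(1)\le\eta$. Since $\eta$ is arbitrary, (9) is proved.

Let us discuss the consequences. The constant $d_\infty$ is linear in $f$. For a rigid shift $f=-d\,\mathbf n\cdot\partial_{\mathbf b}u$, translation invariance gives $d_\infty=d$. So at any opacity the spin flip survives, except for $f$ on one hyperplane.

Without saturation, $\sigma_N$ and $M_F$ both obey the forward BFKL equation, because $\int d^2b\,f=0$. The saddle at $\gamma=1/2$ then gives the limit $d_{1/2}$. Saturation replaces this by $d_{\gamma_c}$, however weak the target is: the limits $\tau\to\infty$ and $\varepsilon\to0$ do not commute in general.

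For example, let the proton consist of a core and a cloud of the same shape. Denote their radii by $R_1<R_2$, their opacities by $\varepsilon c_1,\varepsilon c_2$, and their spin-dependent shifts by $d_1,d_2$. Then

$$
d_\gamma=\frac{c_1d_1R_1^{2\gamma}+c_2d_2R_2^{2\gamma}}{c_1R_1^{2\gamma}+c_2R_2^{2\gamma}}. \tag{27}
$$

Saturation multiplies the relative weight of the cloud by $(R_2/R_1)^{2\gamma_c-1}\simeq(R_2/R_1)^{0.255}$. If $d_1\ne0$ and $c_1d_1R_1+c_2d_2R_2=0$, the BFKL pomeron asymptotically conserves the proton helicity, while for small $\varepsilon$ the saturated pomeron does not.

These results hold for equations (1), that is, at leading logarithmic accuracy, with fixed coupling, at large $N_c$ and without the odderon. The equations contain no confinement, and their disc grows faster than the Froissart bound permits [15]. We therefore make no numerical prediction for $pp$ scattering at present energies. The closed form (9) requires a dilute target, whereas (6)–(8) hold at any opacity.

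In summary, the equal energy dependence of the flip and non-flip amplitudes, found at Born level in [1] and with a fixed profile in [4], holds for the full nonlinear evolution. Asymptotically the proton spin only displaces the black disc, by a finite distance that is the same for all projectile sizes. The correlation between spin and the unpolarized amplitude then takes the form $T_{+-}=d_\infty\sqrt{-t}\,T_{++}$ throughout the diffraction cone. For a dilute proton, $d_\infty$ follows from the initial gluon profile through (9).
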